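\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\AT}{\textsc{AboveThreshold}}
\allowdisplaybreaks

\title{Optimal Coherence-Dependent Rates for Differentially Private PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how accurately the top right singular vector of $A\in\R^{n\times d}$ can be computed under $(\epsilon,\delta)$-differential privacy when each row has length at most $1$ and belongs to one individual. Nguyen, Ene and Nguyen (2026) showed that, given a large enough spectral gap, the error can be made to scale with the largest entry $\Upsilon$ of the top left singular vector. We give a polynomial-time algorithm with squared sine error $\widetilde O\big(\sigma_1^2\Upsilon^2\epsilon^{-2}\sum_{j\ge2}(\sigma_1^2-\sigma_j^2)^{-2}\big)$ whenever $\sigma_1^2-\sigma_2^2=\widetilde\Omega(1/\epsilon)$. For every profile of gaps, we prove a minimax lower bound that matches our high-probability guarantee up to a constant factor, including the dependence on $\delta$. We also remove the gap hypothesis. For smaller gaps the optimal rate changes to $\widetilde\Theta\big(\sigma_1^2\Upsilon^2d/(\epsilon(\sigma_1^2-\sigma_2^2))\big)$. The main algorithm replaces power iteration by a single multiplication of a Gaussian matrix by a stabilized resolvent of $A^\top A$.
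\end{abstract}

\section{Introduction}

Principal component analysis (PCA) is often run on matrices whose rows are records of people. We consider its most basic form, which is to approximate the top right singular vector of such a matrix while protecting every row with differential privacy.

For rows of Euclidean length at most $1$, Dwork, Talwar, Thakurta and Zhang \cite{DTTZ} settled the worst case: adding Gaussian noise to $A^\top A$ is nearly optimal. Hardt and Roth \cite{HR} showed that much less noise is needed when the singular vectors are spread out, that is, when the matrix has low coherence. Their guarantee, however, protects single entries and not rows. Nguyen, Ene and Nguyen \cite{NEN} obtained the first coherence-dependent guarantee for rows, using a power method with an adaptive filter. Le, Nguyen, Ene and Nguyen \cite{LNEN} then treated subspaces of any rank, and for rank one they improved the bound in some regimes with a small relative gap.

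These three guarantees are incomparable. The two that use coherence require a gap that grows with the top singular value, and the bound of \cite{NEN} contains terms that come from the number of iterations. It is not clear which of these features belong to the problem and which to the algorithms.
\begin{center}
\emph{What is the smallest error achievable under row-level privacy,\\ as a function of the coherence and the spectrum?}
\end{center}
We answer this question with matching upper and lower bounds. Our algorithms are private on all inputs and need no information about the spectrum or the coherence.

\subsection{Our contributions}

Throughout, $A\in\R^{n\times d}$ has rows $a_1,\dots,a_n$ of length at most $1$, where $n,d\ge2$. Its singular values are $\sigma_1\ge\dots\ge\sigma_d$, padded with zeros if $n<d$. Its top left and right singular vectors are $u_1$ and $v_1$. As in \cite{NEN}, let $\Upsilon=\|u_1\|_\infty$. We write
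\[
\tau=\sigma_1\Upsilon=\max_i|\langle a_i,v_1\rangle|,\qquad
\Delta_j=\sigma_1^2-\sigma_j^2,\qquad \Delta=\Delta_2,\qquad
\kappa=\frac{\Delta}{\sigma_1^2},\qquad p=\min\Big\{d,\frac n{\sigma_1^2}\Big\}.
\]
For $\epsilon,\delta\in(0,1]$ and a failure probability $\beta\in(0,1]$, let $L=\lceil\log\frac{10n}{\epsilon\delta\beta}\rceil$. The notation $O,\Omega,\Theta$ hides only absolute constants, and a tilde also hides polylogarithmic factors.

\begin{thm}\label{thm:main}
Algorithm \ref{alg:res} is $(\epsilon,\delta)$-differentially private and runs in polynomial time. There is an absolute constant $C_0$ such that, if $\Delta\ge C_0L/\epsilon$, then with probability at least $1-\beta$ its output $x$ satisfies
\[
\sin^2(v_1,x)=O\Big(\frac{\tau^2L}{\epsilon^2}\Big(\sum_{j=2}^d\frac1{\Delta_j^2}+\frac L{\Delta^2}\Big)\Big).
\]
\end{thm}

Any bound $\sin^2(v_1,x)\le B\le1$ also gives $\|A^\top Ax\|_2\ge\sigma_1^2\sqrt{1-B}$. Our second algorithm needs no gap. It improves on the shape of the bound above when $\Delta\ll1/\epsilon$.

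\begin{thm}\label{thm:small}
Variant (a) of Algorithm \ref{alg:clip} is $\epsilon$-differentially private. Variant (b) is $(\epsilon,\delta)$-differentially private and runs in polynomial time. If $\sigma_1\ge1/n$, then with probability at least $1-\beta$ their outputs satisfy, respectively,
\begin{align*}
\text{(a)}\quad&\sigma_1^2-\|Ax\|_2^2=O\Big(\frac{\tau^2(d+L)}{\epsilon}\Big),&
\sin^2(v_1,x)&=O\Big(\frac{\tau^2(d+L)}{\epsilon\Delta}\Big);\\
\text{(b)}\quad&\sigma_1^2-\|Ax\|_2^2=O\Big(\frac{\tau^2dL^2}{\epsilon}\Big),&
\sin^2(v_1,x)&=O\Big(\frac{\tau^2dL}{\epsilon\Delta}\Big).
\end{align*}
If $\Delta=0$, the bounds on the left hold with $\tau$ defined by any top singular vector.
\end{thm}

Together, the two theorems give the following strengthening of the main result of \cite{NEN}.

\begin{cor}\label{cor:main}
There is a polynomial-time $(\epsilon,\delta)$-differentially private algorithm that, for every $A$ with $\Delta>0$, outputs with probability at least $1-\beta$ a unit vector $x$ with
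\[
\sin^2(v_1,x)=O\Big(\Big(\frac p{\kappa^2}+d\Big)\frac{L^2\Upsilon^2}{\epsilon^2\sigma_1^2}\Big).
\]
\end{cor}

For the lower bounds, assume $\delta\le\min\{n^{-2},e^{-16}\}$ and put $L_0=\log(1/\delta)$. Given numbers $\lambda>0$, $\tau\in(0,1]$ and $\gamma_2\le\dots\le\gamma_d$, let $\mathcal A(\lambda,\tau,\gamma)$ be the class of $n\times d$ matrices with rows of length at most $1$ such that $\sigma_1^2=\lambda$, $\sigma_1\Upsilon\le\tau$, and $\Delta_j\ge\gamma_j$ for all $j\ge2$.

\begin{thm}\label{thm:lower}
Let $L_0/(4\epsilon)\le\gamma_2\le\dots\le\gamma_d\le\lambda/2$ and $S=\sum_j\gamma_j^{-2}$. Let $h$ be the number of $j$ with $\gamma_j\le\lambda/4$, and assume $n\ge6\lambda(\tau^{-2}+h)$. Suppose that an $(\epsilon,\delta)$-differentially private algorithm achieves $\sin^2(v_1,x)\le B$ with probability at least $1-\beta$ on every matrix in $\mathcal A(\lambda,\tau,\gamma)$. Then, for absolute constants $c,C>0$,
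\begin{align*}
\text{(a)}\quad B&\ge c\min\Big\{1,\frac{\tau^2L_0}{\epsilon^2}\Big(S-\frac{CL_0}{\gamma_2^2}\Big)\Big\}&&\text{if }\beta<1/2,\\
\text{(b)}\quad B&\ge c\min\Big\{1,\frac{\tau^2L_0}{\epsilon^2}\Big(S+\frac{L_0}{\gamma_2^2}\Big)\Big\}&&\text{if }\beta\le\delta.
\end{align*}
\end{thm}

Up to a constant factor, the condition on $n$ is needed for a matrix with these parameters and gaps $\gamma_j$ to exist. Capping the gaps at $\lambda/2$ changes $S$ by a factor of at most $4$. In this setting $L=O(L_0)$ for $\beta\ge\delta$. Hence Theorem \ref{thm:main} is optimal up to a constant factor at confidence $1-\delta$. It is also optimal at constant confidence when $S\ge2CL_0/\gamma_2^2$. In the parameters used by \cite{NEN}, we obtain the rate on both sides of the threshold $L_0/\epsilon$.

\begin{cor}\label{cor:minimax}
Let $\lambda\ge n^{-2}$, $0<\gamma\le\lambda/2$, $\tau\in(0,1]$ and $n\tau^2/\lambda\ge12$. Let $B^*$ be the best bound on $\sin^2(v_1,x)$ that an $(\epsilon,\delta)$-differentially private algorithm can guarantee with probability $1-\delta$ on all matrices with $\sigma_1^2=\lambda$, $\sigma_1\Upsilon\le\tau$ and $\Delta\ge\gamma$. Then
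\begin{align*}
\text{(i)}\quad B^*&=\Theta\Big(\min\Big\{1,\frac{\tau^2L_0}{\epsilon^2}\Big(\frac{p+L_0}{\gamma^2}+\frac d{\lambda^2}\Big)\Big\}\Big)&&\text{if }\gamma\ge\frac{4C_0L_0}\epsilon,\\
\text{(ii)}\quad B^*&=\Theta\Big(\min\Big\{1,\frac{\tau^2(d+L_0)}{\epsilon\gamma}\Big\}\Big)&&\text{if }\frac{\tau^2L_0}\epsilon\le\gamma\le\frac{4C_0L_0}\epsilon\text{ and }\frac{n\tau^2}\lambda\ge L_0.
\end{align*}
Without the condition $n\tau^2/\lambda\ge L_0$, the estimate in (ii) holds up to a factor $L_0$.
\end{cor}

The ratio $n\tau^2/\lambda$ corresponds to $n\Upsilon^2$, which is always at least $1$. At the left endpoint of (ii) the error is already a constant, so smaller gaps are of no interest. Finally, we state the consequence for Gaussian rows.

\begin{thm}\label{thm:gauss}
Let the rows of $A$ be i.i.d.\ $\N(0,\overline M)$ with $\tr\overline M=1$. Let $\overline\lambda_j$ be the eigenvalues of $\overline M$ in decreasing order and $\overline v_1$ its top eigenvector. Put $\overline\Delta_j=\overline\lambda_1-\overline\lambda_j$ and $\overline\Delta=\overline\Delta_2$. If $n\ge C\big(L\overline\lambda_1/\overline\Delta^2+L^2/(\epsilon\overline\Delta)\big)$ for a large absolute constant $C$, then with probability at least $1-\beta$, Algorithm \ref{alg:res} on input $A/\sqrt{5L}$ outputs $x$ with
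\[
\sin^2(\overline v_1,x)=\widetilde O\Big(\frac{\overline\lambda_1}{n\overline\Delta^2}+\frac{\overline\lambda_1}{\epsilon^2n^2}\sum_{j=2}^d\frac1{\overline\Delta_j^2}\Big).
\]
\end{thm}

\textbf{Comparison with prior work.} Table \ref{tab} lists the guarantees in our privacy model.

\begin{table}[t]
\centering
\caption{Guarantees for deterministic data, up to logarithmic factors. Here $\|U\|_\infty\ge\Upsilon$ is the largest absolute entry of any left singular vector. The bounds of \cite{NEN,LNEN} also assume $n\ge d$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\toprule
Algorithm & $\sin^2$-error & Condition\\
\midrule
\cite{DTTZ} & $\frac d{\epsilon^2\Delta^2}$ & $\Delta\gtrsim\frac{\sqrt d}\epsilon$\\
\cite{NEN} & $\frac{\tau^2}{\epsilon^2}\big(\frac{p+1/\kappa}{\Delta^2}+\frac d{\kappa\sigma_1^4}\big)$ & $\Delta\gtrsim\frac1{\epsilon\sqrt\kappa}$\\
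\cite{LNEN}, rank one & $\frac{d\sigma_1^2\|U\|_\infty^2+1}{\epsilon^2\Delta^2}$ & $\Delta\gtrsim\frac{\sqrt d}\epsilon+\big(\frac{\sigma_1+\sigma_1^2\|U\|_\infty}\epsilon\big)^{2/3}$\\
\midrule
Corollary \ref{cor:main} & $\frac{\tau^2}{\epsilon^2}\big(\frac p{\Delta^2}+\frac d{\sigma_1^4}\big)$ & none\\
Theorem \ref{thm:main} & $\frac{\tau^2}{\epsilon^2}\sum_{j\ge2}\Delta_j^{-2}$ & $\Delta\gtrsim\frac1\epsilon$\\
Theorem \ref{thm:small} & $\frac{\tau^2d}{\epsilon\Delta}$ & $\sigma_1\ge\frac1n$\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Deterministic case.} Up to logarithmic factors, Corollary \ref{cor:main} is at least as strong as each earlier bound, and it has none of their hypotheses. Relative to \cite{NEN}, both extra factors $1/\kappa$ disappear, and the success probability rises from $3/4-\beta$ to $1-\beta$. The improvement over the best earlier bound can be polynomial. If $\sigma_1^2=\Theta(n)$, $\Upsilon=\Theta(n^{-1/2})$ and $\kappa=d^{-1/2}$, then the bounds of \cite{DTTZ,LNEN} are at least of order $d^2/(\epsilon n)^2$, that of \cite{NEN} is $d^{3/2}/(\epsilon n)^2$, and ours is $d/(\epsilon n)^2$. Theorem \ref{thm:main} gains more when few singular values are close to $\sigma_1$.

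\textbf{Gaussian i.i.d.\ case.} Write $\overline\kappa=\overline\Delta/\overline\lambda_1$. Compared with \cite{NEN}, Theorem \ref{thm:gauss} removes the error term in $\overline\kappa^{-3}$ and the requirement $n\ge d$. It also lowers the sample size needed for privacy from $1/(\epsilon\overline\lambda_1\overline\kappa^{3/2})$ to $1/(\epsilon\overline\lambda_1\overline\kappa)$. Since $\overline\lambda_1\ge1/d$, its error is never above the rate $\widetilde O\big(d/(n\overline\kappa^2)+d^2/(\epsilon n\overline\kappa)^2\big)$ of \cite{LKJO,GKTY}.

\textbf{What remains open.} For gaps below $L/\epsilon$, our polynomial-time bound can exceed the optimum by a factor $L$, and our bounds use only the smallest gap. The lower bounds do not cover classes that force $\sigma_2\ll\sigma_1$. Unlike \cite{LNEN}, we treat only rank one. Our algorithms solve convex programs and are much slower than power iteration.

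\textbf{Other related work} is discussed in Appendix \ref{app:related}.

\subsection{Our algorithms and techniques}

Let $M=A^\top A$. To first order, adding a row $a$ moves $v_1$ by $\langle a,v_1\rangle(\sigma_1^2I-M)^+a$. This suggests adding noise of size $\tau/(\epsilon\Delta_j)$ along the $j$-th singular vector. The difficulty is that this noise shape itself depends on the private data.

\textbf{Sampling from the resolvent.} Let $R=(zI-M)^{-1}$ for a shift $z>\sigma_1^2$, and let $G$ be a Gaussian matrix. The distribution of $RG$ hides a row $a$ as soon as $\|Ra\|_2\lesssim\epsilon/L$. All rows of $A$ satisfy this already at $z-\sigma_1^2\approx\tau L/\epsilon$. At such a shift, $R$ amplifies $v_1$ so strongly that one multiplication is enough. This is shift-and-invert iteration (see \cite{shift}) reduced to a single step, with the random start as the only noise. The same privacy budget pays for $\Theta(L)$ columns of $G$, which yields the optimal power of $L$. Releasing Gaussian samples with a data-dependent covariance goes back to \cite{BBDS}; see also \cite{AKTVZ}.

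\textbf{Stabilizing the resolvent.} One new row can raise the top eigenvalue past $z$. We therefore weight the rows by minimizing a regularized form of the barrier $\tr(zI-M)^{-1}$ of \cite{BSS}. A fixed-point argument shows that the minimizer is stable when few rows have large $\|Ra\|_2$. Stable weights from strongly convex programs were used in \cite{KMV}. We certify stability in the manner of propose-test-release \cite{DL}, using a ladder of thresholds adapted from \cite{BHS}. As in \cite{NEN}, a sparse vector search adapts to the unknown coherence.

\textbf{Small gaps.} Here we clip each term $\langle a_i,x\rangle^2$ of the quadratic form. The clipped form satisfies a parallelogram inequality, which gives a short analysis of the exponential mechanism \cite{MT}. Its semidefinite relaxation with a log-determinant barrier is stable on all inputs and gives the efficient variant.

\textbf{Lower bounds.} We use tracing \cite{BUV,DTTZ} together with the row replication of \cite{SU}. The hard rows are a random rotation of a configuration with a fixed Gram matrix. This fixes the spectrum exactly, and it lets us replace the usual fingerprinting lemma by an expansion in the dual basis.

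\section{Preliminaries}

\textbf{Notation.} We write $M=A^\top A$ and $\lambda_j=\sigma_j^2$. From now on $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\langle X,Y\rangle=\tr(X^\top Y)$. For unit vectors, $\sin(u,v)=\|uu^\top-vv^\top\|$, so $\sin$ obeys the triangle inequality. Note that $\lambda_1/n\le\tau^2\le1$. Both algorithms use
\[
K=\frac{200L}\epsilon,\qquad \ell=\frac1{30K},\qquad m=16L,
\]
and $G$ denotes a $d\times m$ matrix of independent standard Gaussians. In running times we count exact sampling, a singular value decomposition, and the solution of a convex program of polynomial size as polynomial-time operations. We do not track rounding errors.

\textbf{Differential privacy.}
\begin{defn}
Two $n\times d$ matrices are neighbors if they differ in one row. An algorithm $\mathcal M$ is $(\epsilon,\delta)$-differentially private (DP) if $\Pr[\mathcal M(A)\in\mathcal O]\le e^\epsilon\Pr[\mathcal M(A')\in\mathcal O]+\delta$ for all neighbors $A,A'$ and all measurable $\mathcal O$. If $\delta=0$, it is $\epsilon$-DP.
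\end{defn}
Our algorithms first rescale every row longer than $1$ to length $1$, so their privacy holds for arbitrary matrices. They use the $\AT$ procedure \cite{DR}, which scans a list of queries and stops at the first one whose noisy value exceeds a noisy threshold (Lemma \ref{lem:AT}).

\section{Algorithms}

For $w\in[0,1]^n$, let $M_w=\sum_iw_ia_ia_i^\top$. Given $z>0$, define the weights $w=w_z(A)$ as the minimizer of
\begin{equation}\label{eq:prog}
\Phi(w)=\frac1{\ell^2}\tr(zI-M_w)^{-1}+\frac12\sum_{i=1}^n(2-w_i)^2
\quad\text{over }w\in[0,1]^n\text{ with }M_w\prec zI.
\end{equation}
The stabilized resolvent and its score are
\[
R_z=(zI-M_w)^{-1},\qquad
s_z=\min\Big\{K,\ \inf_{t\ge0}\Big(t+\big|\{i:\|R_za_i\|>\tfrac\ell4e^{7\ell t}\}\big|\Big)\Big\}.
\]
The score can be computed by sorting the numbers $\|R_za_i\|$.

\begin{algorithm}[ht]
\caption{Resolvent sampling}\label{alg:res}
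\begin{algorithmic}[1]
\STATE Run $\AT$ with privacy parameter $\epsilon/2$, sensitivity $2$ and threshold $K/2$ on the queries $K-s_z$, for $z=\frac1n,\frac2n,\dots,2n$ in this order.
\STATE If it does not stop, return $e_1$. Otherwise let $z$ be the point where it stops.
\STATE Draw $G$ and return a top left singular vector of $R_zG$.
\end{algorithmic}
\end{algorithm}

For small gaps we use the concave function
\[
F_z(Y)=\sum_{i=1}^n\min\{a_i^\top Ya_i,1\}-z\tr Y,\qquad Y\succeq0.
\]

\begin{algorithm}[ht]
\caption{Sampling from the clipped quadratic form}\label{alg:clip}
\begin{algorithmic}[1]
\STATE Variant (a): let $H(z)=\max_{y\in\R^d}F_z(yy^\top)$ and $N=80(d+L)/\epsilon$.\\
Variant (b): let $H(z)=\max_{Y\succeq0}F_z(Y)$ and $N=5d/\ell$.
\STATE Run $\AT$ with privacy parameter $\epsilon/2$, sensitivity $1$ and threshold $2N$ on the queries $H(z)$, for $z=n,n-n^{-3},\dots,n^{-3}$ in this order.
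\STATE If it does not stop, return $e_1$. Otherwise let $z$ be the point where it stops.
\STATE Variant (a): draw $y\in\R^d$ with density proportional to $\exp(\frac\epsilon4F_z(yy^\top))$ and return $y/\|y\|$.\\
Variant (b): let $Y\succ0$ maximize $\ell F_z(Y)+\log\det Y$, draw $G$, and return a top left singular vector of $Y^{1/2}G$.
\end{algorithmic}
\end{algorithm}

\subsection{Privacy Guarantee}

\begin{lem}\label{lem:priv}
Algorithm \ref{alg:res} and variant (b) of Algorithm \ref{alg:clip} are $(\epsilon,\delta)$-DP. Variant (a) is $\epsilon$-DP.
\end{lem}

For Algorithm \ref{alg:res}, we show that if $s_z<K$, then changing a row multiplies $R_z$ by a matrix within $O(\ell)$ of the identity in Frobenius norm. This one fact bounds both the sensitivity of the score and the privacy loss of $R_zG$. The proofs are in Appendices \ref{app:res} and \ref{app:clip}.

\subsection{Utility Guarantee}

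\textbf{Proof overview.} Once $z\ge\lambda_1+8\tau/\ell$, all weights equal $1$ and the score is $0$, so Algorithm \ref{alg:res} stops by then. It may stop earlier, even below $\lambda_1$. In every case at most $K$ rows lose weight, and together they move $v_1$ by at most $K\tau/\Delta$. The top eigenvalue of $R_z$ is $\Omega(\ell/\tau)$, while its $j$-th eigenvalue is at most $2/\Delta_j$. Gaussian concentration then gives Theorem \ref{thm:main} (Appendix \ref{app:res}).

Algorithm \ref{alg:clip} finds a shift $z\ge\lambda_1-4N\tau^2$ at which $H(z)$ is large. This forces the samples to have Rayleigh quotient above $z$, individually in variant (a) and on average in variant (b) (Appendix \ref{app:clip}).

\section{Lower Bounds}

\textbf{Proof overview.} We divide the coordinates $2,\dots,d$ into blocks on which the gaps are comparable. In a block of dimension about $q^2L_0$ we place $q$ random vectors, each repeated about $L_0/\epsilon$ times and each given a small component along $e_1$. The top singular vector then tilts toward their sum. A private output is nearly orthogonal to every vector of the dual basis, and hence to the sum. The errors of the blocks add up to the bound in Theorem \ref{thm:lower}. Rescaling the hard matrices handles small gaps. The proofs are in Appendix \ref{app:lower}.

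\section{I.I.D. Gaussian Data}

\textbf{Proof overview.} The top left singular vector of a Gaussian sample is uniformly distributed, so $\Upsilon=\widetilde O(n^{-1/2})$, as observed in \cite{NEN}. A dimension-free covariance estimate shows that each empirical gap is comparable to the corresponding population gap. Theorem \ref{thm:main} then applies (Appendix \ref{app:gauss}).

\appendix

\section{Related Work}\label{app:related}

\textbf{Privacy model.} The coherence-dependent bounds of \cite{HR,HP,dON} use notions of adjacency that, for a change in one row, restrict the change to one entry or bound its $\ell_1$ norm. We follow \cite{DTTZ,NEN,LNEN} and allow any replacement of a row.

\textbf{Worst-case bounds.} The exponential mechanism was applied to the unclipped quadratic form in \cite{CSS,KT}, with additive error $\widetilde O(d/\epsilon)$. Theorem \ref{thm:small} multiplies this by $\tau^2$.

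\textbf{Private estimation for i.i.d.\ data.} Upper and lower bounds for Gaussian and spiked models appear in \cite{LKJO,CXZ}. Efficient gap-free algorithms for Gaussian data were given in \cite{GKTY,EN}. Theorem \ref{thm:small}(b) has relative loss $\widetilde O(d\Upsilon^2/\epsilon)$, which is a deterministic counterpart of their privacy term $\widetilde O(d/(\epsilon n))$.

\section{Technical Tools}

\begin{lem}[{\cite[Theorems 3.23 and 3.24 and their proofs]{DR}}]\label{lem:AT}
Run $\AT$ with privacy parameter $\epsilon/2$ and threshold $\theta$ on $J$ queries of sensitivity $s$. The stopping index is $\epsilon/2$-DP. Let $\alpha=16s(L+\log 2J)/\epsilon$. With probability at least $1-e^{-L}$, the procedure does not stop at a query below $\theta-\alpha$ and does not pass a query above $\theta+\alpha$.
\end{lem}

\begin{lem}\label{lem:conc}
Let $t>0$ and let $g$ be a standard Gaussian vector.
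\begin{enumerate}
\item \cite[Lemma 1]{LM} If $T\succeq0$, each of the bounds $g^\top Tg\ge\tr T-2\|T\|_F\sqrt t$ and $g^\top Tg\le\tr T+2\|T\|_F\sqrt t+2\|T\|t$ holds with probability at least $1-e^{-t}$.
\item \cite[Propositions 10.1 and 10.3]{HMT} For a fixed matrix $T$, we have $\|TG\|\le\|T\|_F+\|T\|(\sqrt m+\sqrt{2t})$ with probability at least $1-e^{-t}$.
\item \cite[Lemma 2.2]{Ball} If $\zeta$ is uniform on the unit sphere of a $D$-dimensional subspace and $\|u\|\le1$, then $\Pr[|\langle u,\zeta\rangle|>t]\le2e^{-Dt^2/2}$.
\end{enumerate}
\end{lem}

Since $m=16L$, part 1 applied to $I_m\otimes T$, together with $\|T\|_F\le\tr T$, shows that for each fixed $T\succeq0$,
\begin{equation}\label{eq:half}
\tr(G^\top TG)\ge\tfrac m2\tr T\quad\text{with probability at least }1-e^{-L}.
\end{equation}

\begin{lem}\label{lem:resid}
Let $Xv=\lambda v$ with $\|v\|=1$. Let $X'$ be symmetric, with top eigenvector $v'$ and second eigenvalue at most $\lambda-\gamma$, where $\gamma>0$. Then $\sin(v,v')\le\|(X-X')v\|/\gamma$.
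\end{lem}
\begin{proof}
We have $(\lambda I-X')v=(X-X')v$. Project onto the orthogonal complement of $v'$, where $\lambda I-X'\succeq\gamma I$.
\end{proof}

\begin{lem}\label{lem:sample}
Let $T,T'$ be positive definite, and suppose that $W=T(T')^{-2}T-I$ satisfies $\|W\|_F\le13\ell$. Then $\Pr[TG\in\mathcal O]\le e^{\epsilon/2}\Pr[T'G\in\mathcal O]+e^{-L}$ for every measurable $\mathcal O$.
\end{lem}
\begin{proof}
The logarithm of the ratio of the two densities, evaluated at $TG$, is $\xi=\frac12\tr(G^\top WG)-\frac m2\log\det(I+W)$. It suffices to prove $\Pr[\xi>\epsilon/2]\le e^{-L}$. Let $b_j$ be the eigenvalues of $W$ and let $r=1/(26\ell)\ge1$. Then $|rb_j|\le1/2$. Using $-\log(1-t)\le t+t^2$ for $|t|\le1/2$, we get
\[
\log\E e^{r\xi}=\frac m2\sum_j\big(-\log(1-rb_j)-r\log(1+b_j)\big)\le mr^2\|W\|_F^2\le4L.
\]
Since $r\epsilon/2=6000L/52>5L$, Markov's inequality gives the claim.
\end{proof}

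\section{Analysis of Algorithm \ref{alg:res} for Deterministic Data}\label{app:res}

\subsection{Privacy analysis}

Let $\psi(t)=\min\{1,\max\{0,2-t^2/\ell^2\}\}$. Thus $\psi(t)=1$ for $0\le t\le\ell$ and $\psi(t)=0$ for $t\ge\sqrt2\ell$. The map $t\mapsto\psi(\ell e^t)$ is $4$-Lipschitz.

\begin{lem}\label{lem:kkt}
Program \eqref{eq:prog} has a unique minimizer. A feasible $w$ is this minimizer if and only if $w_i=\psi(\|(zI-M_w)^{-1}a_i\|)$ for all $i$.
\end{lem}
\begin{proof}
The feasible set is convex and contains $0$. The function $X\mapsto\tr X^{-1}$ is convex on positive definite matrices, so $\Phi$ is strictly convex. It tends to infinity as the top eigenvalue of $M_w$ tends to $z$. Hence a unique minimizer exists. It is characterized by the condition that each $w_i$ is the projection of $w_i-\partial_i\Phi(w)$ onto $[0,1]$. Finally, $w_i-\partial_i\Phi(w)=2-\|(zI-M_w)^{-1}a_i\|^2/\ell^2$.
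\end{proof}

\begin{lem}\label{lem:stable}
Fix $z>0$ and neighbors $A,A'$ with stabilized resolvents $R,R'$. Suppose that at most $K$ rows of $A$ have $\|Ra_i\|>\ell/2$. Then $E=R^{-1}-(R')^{-1}$ satisfies $\|RE\|_F\le6\ell$, and
\begin{equation}\label{eq:mult}
e^{-7\ell}\|Ra\|\le\|R'a\|\le e^{7\ell}\|Ra\|\qquad\text{for all }a\in\R^d.
\end{equation}
\end{lem}
\begin{proof}
Say that the matrices differ in row $n$. Let $a_i'$ be the rows of $A'$, and let $w=w_z(A)$. Define
\[
\mathcal K=\Big\{u\in[0,1]^n:\ \sum_{i<n}|u_i-w_i|\le1,\ \text{ and }u_i=0\text{ whenever }\|Ra_i'\|>2\ell\Big\}.
\]
This set is compact and convex. By Lemma \ref{lem:kkt}, $w_i=0$ whenever $\|Ra_i\|>2\ell$, so $\mathcal K$ contains $(w_1,\dots,w_{n-1},0)$. For $u\in\mathcal K$, put
\[
E_u=\sum_iu_ia_i'a_i'^\top-M_w=\sum_{i<n}(u_i-w_i)a_ia_i^\top+u_na_n'a_n'^\top-w_na_na_n^\top.
\]
The absolute values of the coefficients on the right add up to at most $3$. Every vector $a$ with a nonzero coefficient has $\|Ra\|\le2\ell$ and $\|a\|\le1$. Therefore $\|RE_u\|_F\le6\ell$.

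The symmetric matrix $R^{1/2}E_uR^{1/2}$ is similar to $RE_u$, so its eigenvalues are less than $1$. Hence $R^{-1}-E_u\succ0$, which says that $u$ is feasible for $A'$. The corresponding resolvent is
\[
R^{(u)}=(R^{-1}-E_u)^{-1}=(I-RE_u)^{-1}R.
\]
Since $e^{-7\ell}\le(1+6\ell)^{-1}$ and $(1-6\ell)^{-1}\le e^{7\ell}$, it satisfies \eqref{eq:mult} in place of $R'$.

Consider the continuous map $\Psi(u)_i=\psi(\|R^{(u)}a_i'\|)$. We check that it sends $\mathcal K$ into itself.
\begin{itemize}
\item If $\|Ra_i'\|>2\ell$, then $\|R^{(u)}a_i'\|>\sqrt2\ell$, so $\Psi(u)_i=0$.
\item If $i<n$ and $\|Ra_i\|\le\ell/2$, then $\Psi(u)_i=1=w_i$.
\item At most $K$ other indices $i<n$ remain. For each of them, the Lipschitz bound on $\psi$ gives $|\Psi(u)_i-w_i|\le28\ell$. Their total is at most $28K\ell\le1$.
\end{itemize}
By Brouwer's theorem, $\Psi$ has a fixed point $u\in\mathcal K$. Lemma \ref{lem:kkt} shows that $u=w_z(A')$. Thus $R'=R^{(u)}$ and $E=E_u$.
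\end{proof}

\begin{lem}\label{lem:score}
If $s_z(A)<K$, then at most $K$ rows have $\|R_za_i\|>\ell/2$. Moreover, $s_z$ has sensitivity at most $2$.
\end{lem}
\begin{proof}
Suppose that $s_z(A)<K$. Take any $t\ge0$ for which the expression in the infimum is less than $K$. Then $e^{7\ell t}\le e^{7/30}<2$, which gives the first claim. Lemma \ref{lem:stable} therefore applies to every neighbor $A'$. By \eqref{eq:mult}, an unchanged row counted for $A'$ at level $t+1$ is counted for $A$ at level $t$. Allowing for the changed row, we get $s_z(A')\le s_z(A)+2$. This inequality is trivial if $s_z(A)=K$. Exchanging $A$ and $A'$ finishes the proof.
\end{proof}

The search has $J=2n^2$ queries, so Lemma \ref{lem:AT} applies with $\alpha\le96L/\epsilon<K/2$. Thus, with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:search}
\text{the search does not stop where $s_z=K$ and does not pass a point where $s_z=0$.}
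\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:priv} for Algorithm \ref{alg:res}]
Fix neighbors $A,A'$. The outcome of the search is $\epsilon/2$-DP by Lemma \ref{lem:score}. Let $z$ satisfy $s_z(A)<K$. In the notation of Lemma \ref{lem:stable}, $(R')^{-1}R=I-ER$ and $\|ER\|_F\le6\ell$. Hence
\[
\|R(R')^{-2}R-I\|_F=\|(I-ER)^\top(I-ER)-I\|_F\le12\ell+36\ell^2\le13\ell,
\]
and Lemma \ref{lem:sample} applies to $RG$ and $R'G$. On input $A$, the search selects any other $z$ with total probability at most $e^{-L}$. Summing over the outcomes of the search gives
\[
\Pr[\mathcal M(A)\in\mathcal O]\le e^\epsilon\Pr[\mathcal M(A')\in\mathcal O]+2e^{-L},
\]
and $2e^{-L}\le\delta$.
\end{proof}

\subsection{Utility analysis}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algorithm solves at most $2n^2$ convex programs, and privacy was proved above. Take $C_0=48000$, so that the hypothesis reads $\Delta\ge8/\ell$. Then $\tau^2\ge\lambda_1/n\ge1/n$.

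\emph{The shift.} Let $z^*=\lambda_1+8\tau/\ell$, and note that $z^*\le\lambda_1+\Delta\le2n$. For $z\ge z^*$, splitting $a_i$ along $v_1$ and its complement gives
\[
\|(zI-M)^{-1}a_i\|\le\frac\tau{z-\lambda_1}+\frac1\Delta\le\frac\ell4.
\]
By Lemma \ref{lem:kkt}, all weights are then $1$, and $s_z=0$. On the event \eqref{eq:search}, the search thus stops at some $z\le z^*+1/n$ with $s_z<K$. Fix this $z$, and let $w$ and $R$ be its weights and resolvent. By Lemmas \ref{lem:kkt} and \ref{lem:score}, at most $K$ weights are less than $1$.

\emph{The effect of the weights.} Let $\widetilde\lambda_j$ be the eigenvalues of $M_w$ in decreasing order, and let $\widetilde v$ be its top eigenvector. Since $M_w\preceq M$, we have $\widetilde\lambda_j\le\lambda_j$. Also $\widetilde\lambda_1\ge v_1^\top M_wv_1\ge\lambda_1-K\tau^2$ and $\|(M-M_w)v_1\|\le K\tau$. Lemma \ref{lem:resid} gives
\begin{equation}\label{eq:bias}
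\sin(v_1,\widetilde v)\le K\tau/\Delta.
\end{equation}
Furthermore, using $z>\widetilde\lambda_1$,
\[
z-\widetilde\lambda_1\le\frac{8\tau}\ell+\frac1n+K\tau^2\le\frac{9\tau}\ell,\qquad
z-\widetilde\lambda_j\ge\Delta_j-K\ge\frac{\Delta_j}2\quad(j\ge2).
\]

\emph{The sample.} Let $P=I-\widetilde v\widetilde v^\top$ and $S=\sum_{j\ge2}\Delta_j^{-2}$. Then $\|PR\|_F\le2\sqrt S$ and $\|PR\|\le2/\Delta$. By \eqref{eq:half} with $T=\widetilde v\widetilde v^\top$ and by Lemma \ref{lem:conc}, with probability at least $1-2e^{-L}$,
\[
\|RG\|\ge\frac{\|G^\top\widetilde v\|}{z-\widetilde\lambda_1}\ge\frac{\ell\sqrt{8L}}{9\tau},\qquad
\|PRG\|\le2\sqrt S+\frac{12\sqrt L}\Delta.
\]
The output equals $RGy/\|RG\|$ for some unit vector $y$. Therefore
\[
\sin(\widetilde v,x)=\|Px\|\le\frac{\|PRG\|}{\|RG\|}=O\Big(\frac{\tau\sqrt L}\epsilon\Big(\sqrt S+\frac{\sqrt L}\Delta\Big)\Big).
\]
The right side of \eqref{eq:bias} is $O(\tau L/(\epsilon\Delta))$, so the triangle inequality proves the theorem. The total failure probability is at most $3e^{-L}\le\beta$.
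\end{proof}

\section{Analysis of Algorithm \ref{alg:clip} for Deterministic Data}\label{app:clip}

In variant (b), the objective $\ell F_z(Y)+\log\det Y$ is strictly concave. It tends to $-\infty$ at the boundary of the cone and at infinity, so it has a unique maximizer $Y$. Move from $Y$ toward any $X\succeq0$, use the concavity of $F_z$, and let the step tend to zero. This gives
\begin{equation}\label{eq:foc}
\ell\big(F_z(X)-F_z(Y)\big)+\langle Y^{-1},X-Y\rangle\le0.
\end{equation}

\subsection{Privacy analysis}

\begin{proof}[Proof of Lemma \ref{lem:priv} for Algorithm \ref{alg:clip}]
Replacing a row changes $F_z$ by at most $1$ at every point. Hence $H(z)$ has sensitivity $1$, and the search is $\epsilon/2$-DP. In variant (a), the sampling densities of two neighbors differ by a factor of at most $e^{\epsilon/2}$.

For variant (b), fix $z$. Let $Y,Y'$ be the maximizers for two neighbors, and let $F,F'$ be the corresponding functions $F_z$. Write the eigenvalues of $Y^{-1/2}Y'Y^{-1/2}$ as $e^{t_1},\dots,e^{t_d}$. Adding \eqref{eq:foc} for the two programs gives
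\[
\|t\|^2\le\sum_j(e^{t_j}+e^{-t_j}-2)\le\ell\big((F-F')(Y)-(F-F')(Y')\big).
\]
The function $F-F'$ is the difference of two terms of the form $\min\{a^\top Ya,1\}$. For $a\ne0$, the logarithms of $a^\top Ya$ and $a^\top Y'a$ differ by at most $\|t\|_\infty$. The map $r\mapsto\min\{e^r,1\}$ is $1$-Lipschitz. So the right side is at most $2\ell\|t\|_\infty$, and hence $\|t\|\le2\ell$.

The matrix $Y^{1/2}(Y')^{-1}Y^{1/2}-I$ has eigenvalues $e^{-t_j}-1$, so its Frobenius norm is at most $4\ell$. Lemma \ref{lem:sample} and composition finish the proof.
\end{proof}

\subsection{Utility analysis}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Variant (b) solves at most $n^4+1$ convex programs. If $\lambda_1\le4N\tau^2$, all the error bounds are trivial, so assume otherwise. The hypothesis $\sigma_1\ge1/n$ gives $\tau^2\ge n^{-3}$.

Evaluating $F_z$ at $v_1v_1^\top/\tau^2$ shows that $H(z)\ge(\lambda_1-z)/\tau^2$ in both variants. The grid contains a point in $[\lambda_1-4N\tau^2,\lambda_1-3N\tau^2]$, and $H\ge3N$ at that point. Lemma \ref{lem:AT} applies with $\alpha\le80L/\epsilon<N$. Hence, with probability at least $1-e^{-L}$, the search stops at a point with
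\[
z\ge\lambda_1-4N\tau^2\qquad\text{and}\qquad H(z)\ge N.
\]
Fix such a $z$. We use below that $\lambda_1I-M\succeq\Delta(I-v_1v_1^\top)$.

\emph{Variant (a).} Let $\phi(r)=\min\{r^2,1\}$. For all real $r,t$,
\[
\phi\big(\tfrac{r+t}2\big)+\phi\big(\tfrac{r-t}2\big)\ge\tfrac12\big(\phi(r)+\phi(t)\big).
\]
Indeed, if $|r+t|\le2$ and $|r-t|\le2$, the left side equals $(r^2+t^2)/2$, and otherwise it is at least $1$. Put $f(y)=\frac\epsilon4F_z(yy^\top)$, and let $y^*$ maximize $f$. Summing over the rows and using the parallelogram law for $\|y\|^2$, we obtain
\[
\tfrac12f\big(\tfrac{y^*+y}2\big)+\tfrac12f\big(\tfrac{y^*-y}2\big)\ge\tfrac14\big(f(y^*)+f(y)\big).
\]
A change of variables and the convexity of the exponential now give
\[
2^d\int e^f=\int\frac{e^{f((y^*+y)/2)}+e^{f((y^*-y)/2)}}2\,dy
\ge e^{f(y^*)/4}\int e^{f/4}\ge e^{f(y^*)/4}\int_{\{f\le0\}}e^f.
\]
So the sample has $f(y)\le0$ with probability at most $2^de^{-\epsilon N/16}\le e^{-L}$. If $f(y)>0$, then $y^\top My>z\|y\|^2$. In that case $\Delta\sin^2(v_1,x)\le\lambda_1-\|Ax\|^2\le4N\tau^2$.

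\emph{Variant (b).} Let $T=I+\ell Y^{1/2}(M-zI)Y^{1/2}$. Apply \eqref{eq:foc} with $X=Y-tuu^\top$ for a vector $u$ and a small $t>0$. Since $F_z(X)-F_z(Y)\ge-tu^\top(M-zI)u$, this gives $u^\top(Y^{-1}+\ell(M-zI))u\ge0$. Thus $T\succeq0$.

Next apply \eqref{eq:foc} with $X$ a maximizer of $F_z$. This gives $\ell F_z(Y)+d\ge\ell H(z)\ge5d$. As $\langle M-zI,Y\rangle\ge F_z(Y)$, we conclude that $\tr T\ge5d$.

Put $Z=Y^{1/2}G$. By \eqref{eq:half} and Lemma \ref{lem:conc}, with probability at least $1-2e^{-L}$,
\[
\ell\langle M-zI,ZZ^\top\rangle=\tr(G^\top TG)-\|G\|_F^2\ge\tfrac52md-2md>0.
\]
The matrix $P=ZZ^\top/\|Z\|_F^2$ then satisfies $\langle\lambda_1I-M,P\rangle\le4N\tau^2$. It has trace $1$ and rank at most $m$, and $x$ is its top eigenvector. Hence $P\succeq xx^\top/m$, and $\lambda_1-\|Ax\|^2\le4mN\tau^2$.

For the angle, let $\eta=4N\tau^2/\Delta$. We may assume $\eta<1/2$. Then $v_1^\top Pv_1\ge1-\eta$, so every eigenvalue of $P$ except the largest is at most $\eta$. It follows that $1-\eta\le\cos^2(v_1,x)+\eta\sin^2(v_1,x)$, which gives $\sin^2(v_1,x)\le2\eta$.

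In both variants the failure probability is at most $3e^{-L}\le\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Since $\tr M\le n$, at most $2p$ eigenvalues exceed $\lambda_1/2$. Therefore
\begin{equation}\label{eq:sum}
\sum_{j\ge2}\Delta_j^{-2}\le\frac{2p}{\Delta^2}+\frac{4d}{\lambda_1^2}.
\end{equation}
The claimed bound is $O(B)$, where $B=\frac{\tau^2L^2}{\epsilon^2}\big(\frac p{\Delta^2}+\frac d{\lambda_1^2}\big)$. Note that $p\ge1$.

By Weyl's inequality, $\Delta$ has sensitivity at most $2$. Release it with Laplace noise of scale $4/\epsilon$. If the result is at least $5C_0L/\epsilon$, run Algorithm \ref{alg:res}; otherwise run variant (b) of Algorithm \ref{alg:clip}. In either case use the parameters $(\epsilon/2,\delta,\beta/2)$, which at most double $L$. The combined algorithm is $(\epsilon,\delta)$-DP.

With probability at least $1-e^{-L}$, the noise has size at most $4L/\epsilon$. Then Algorithm \ref{alg:res} is run only if $\Delta\ge4C_0L/\epsilon$, and its error is $O(B)$ by \eqref{eq:sum}. Algorithm \ref{alg:clip} is run only if $\Delta\le6C_0L/\epsilon$, and we distinguish three cases.
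\begin{itemize}
\item If $p=n/\lambda_1$, then $\tau^2p\ge1$, so $B=\Omega(1)$ and there is nothing to prove.
\item If $\sigma_1<1/n$, then $B\ge\tau^2/\lambda_1^2\ge1/(n\lambda_1)\ge1$, and again there is nothing to prove.
\item Otherwise $p=d$, and Theorem \ref{thm:small} gives error $O(\tau^2dL/(\epsilon\Delta))=O(B)$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

Let $k=\lfloor L_0/(4\epsilon)\rfloor$, so that $k\ge4$ and $L_0/(5\epsilon)\le k\le\gamma_2$. If $A$ and $A'$ differ in at most $k$ rows, then applying the definition of privacy $k$ times gives
\begin{equation}\label{eq:group}
\Pr[\mathcal M(A)\in\mathcal O]\le\delta^{-1/4}\Pr[\mathcal M(A')\in\mathcal O]+k\delta^{3/4}.
\end{equation}

\subsection{The hard matrices}

The \emph{scale} of a coordinate $j\ge2$ is the number $\Gamma\in\{\lambda/2,\lambda/4,\dots\}$ with $\Gamma/2<\gamma_j\le\Gamma$. A \emph{design} consists of disjoint blocks $I_b\subseteq\{2,\dots,d\}$ and integers $q_b$ such that all coordinates in $I_b$ have the same scale $\Gamma_b$, and
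\[
1\le q_b\le\Gamma_b/k,\qquad\sum_bkq_b\le\frac{7\lambda}{2\tau^2}.
\]
For each block, take unit vectors $x_{b,1},\dots,x_{b,q_b}$ supported on $I_b$, with all pairwise inner products equal to $1/2$. Their Gram matrix $\frac12(I+\mathbf 1\mathbf 1^\top)$ has eigenvalues between $1/2$ and $(q_b+1)/2$. Their sum $s_b$ satisfies $\langle x_{b,i},s_b\rangle=(q_b+1)/2$ and $\|s_b\|^2=q_b(q_b+1)/2$. Define
\[
\omega_b=\frac{k(q_b+1)}8\le\frac{\Gamma_b}4,\qquad
\rho_b=\frac{\omega_b}{2\Gamma_b-\omega_b}\le\frac17,\qquad
y_b=\frac{k\tau s_b}{4(2\Gamma_b-\omega_b)},\qquad
f=\lambda-\frac{\tau^2}4\sum_bkq_b(1+\rho_b).
\]
The condition on $\sum_bkq_b$ ensures $0\le f\le\lambda$. The norm of $y_b$ depends only on the design, and
\begin{equation}\label{eq:y}
\frac{\tau^2k^2q_b^2}{128\,\Gamma_b^2}\le\|y_b\|^2\le\frac{\tau^2}{49}.
\end{equation}
Let $A$ consist of the following rows, in fixed positions and padded with zero rows:
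\begin{enumerate}
\item $k$ copies of $\frac12(\tau e_1+x_{b,i})$, for each $b$ and $i$;
\item for each $b$ and $j\in I_b$, $\lceil\lambda-2\Gamma_b\rceil$ equal multiples of $e_j$ with total squared length $\lambda-2\Gamma_b$;
\item $\lceil\lambda/\tau^2\rceil$ equal multiples of $e_1$ with total squared length $f$.
\end{enumerate}
Only the rows of the first kind depend on the vectors $x_{b,i}$.

\begin{lem}\label{lem:hard}
The matrix $A$ belongs to $\mathcal A(\lambda,\tau,\gamma)$. Its top right singular vector is proportional to $v=e_1+y$, where $y=\sum_by_b$.
\end{lem}
\begin{proof}
All rows have length at most $1$. Rows of the second kind occur only for $j$ with $\gamma_j\le\lambda/4$. Since $\lambda\ge1$, we have used at most $\frac72\lambda\tau^{-2}+2\lambda h+2\lambda\tau^{-2}\le n$ rows.

We have $\langle x_{b,i},y_b\rangle=\tau\rho_b$, so a row of the first kind has inner product $\tau(1+\rho_b)/2$ with $v$. Hence
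\[
Mv=fe_1+\sum_b\Big(\frac{k\tau(1+\rho_b)}4(q_b\tau e_1+s_b)+(\lambda-2\Gamma_b)y_b\Big)=\lambda v,
\]
where we used $\frac14k\tau(1+\rho_b)s_b=2\Gamma_by_b$.

The principal submatrix of $M$ on the coordinates $2,\dots,d$ is block diagonal. Its block on $I_b$ has norm at most $\lambda-2\Gamma_b+\omega_b\le\lambda-\Gamma_b$, and it vanishes outside the blocks. It is therefore at most $\operatorname{diag}(\lambda-\gamma_j)_{j\ge2}$ in the semidefinite order. Cauchy interlacing gives $\lambda_j\le\lambda-\gamma_j$ for $j\ge2$, so the eigenvalue $\lambda$ is the largest one.

Finally, every row has inner product at most $\tau$ with $v$ in absolute value. For the second kind this follows from \eqref{eq:y}, and for the third kind from $f\le\lambda$. Since $\|v\|\ge1$, we get $\sigma_1\Upsilon\le\tau$.
\end{proof}

\subsection{Tracing}

Let $Q=\lceil3200L_0\rceil$, and consider a design with $|I_b|=Qq_b^2$ for all $b$. Independently in each block, apply a Haar-random orthogonal transformation of $\R^{I_b}$ to the vectors $x_{b,i}$. Let $x$ be the output of an $(\epsilon,\delta)$-DP algorithm on the resulting matrix.

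\begin{lem}\label{lem:trace}
With probability at least $1/2$, $\sin^2(v_1,x)\ge\frac14\min\{1,\|y\|^2\}$.
\end{lem}
\begin{proof}
Fix a block and drop the index $b$. Let $u$ be the restriction of $x$ to the block, normalized to unit length, with $u=0$ if the restriction vanishes. Let $x_1^*,\dots,x_q^*$ be the dual basis of $x_1,\dots,x_q$ in their span, and put $\zeta_i=x_i^*/\|x_i^*\|$.

The Gram matrix of the dual basis is the inverse of the original one, so $\|x_i^*\|\le\sqrt2$. Also $s=\sum_i\langle s,x_i\rangle x_i^*=\frac{q+1}2\sum_ix_i^*$ and $\|s\|\ge\frac{q+1}2$. Hence
\[
c:=\frac{|\langle u,s\rangle|}{\|s\|}\le\sqrt2\sum_{i=1}^q|\langle u,\zeta_i\rangle|.
\]

Condition on all the random vectors except $x_i$. By rotational invariance, $\zeta_i$ is uniform on the unit sphere of the orthogonal complement of the other $q-1$ vectors in the block. This space has dimension at least $Qq^2/2$. Replace the $k$ rows that involve $x_i$ by zero. The new matrix is independent of $\zeta_i$ under the conditioning. For the output on this matrix, Lemma \ref{lem:conc} bounds the probability of $|\langle u,\zeta_i\rangle|>1/(20q)$ by $2e^{-Q/1600}\le2\delta^2$.

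Now apply \eqref{eq:group} for each value of the random vectors, and average. For the original matrix, this gives
\[
\E|\langle u,\zeta_i\rangle|\le\frac1{20q}+2\delta^{7/4}+k\delta^{3/4}\le\frac1{20q}+2k\delta^{3/4}.
\]
Since $kq\le n\le\delta^{-1/2}$ and $\delta\le e^{-16}$, we obtain $\E c^2\le\E c\le\sqrt2(\frac1{20}+2\delta^{1/4})\le\frac14$.

By Markov's inequality, $\sum_b\|y_b\|^2c_b^2\le\|y\|^2/2$ with probability at least $1/2$. On this event,
\[
\sin^2(v_1,x)=\min_{t\in\R}\frac{\|v-tx\|^2}{\|v\|^2}\ge\frac{\sum_b\|y_b\|^2(1-c_b^2)}{1+\|y\|^2}\ge\frac{\|y\|^2}{2(1+\|y\|^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) Let $d_\Gamma$ be the number of coordinates of scale $\Gamma$. Discard the scales with $d_\Gamma<Q$. They contribute at most $Q\sum_{\Gamma\ge\gamma_2}4\Gamma^{-2}\le6Q/\gamma_2^2$ to $S$. For each remaining scale, put
\[
q=\min\big\{\lfloor\Gamma/k\rfloor,\lfloor\sqrt{d_\Gamma/Q}\rfloor\big\}\ge1,
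\]
and form $\lfloor d_\Gamma/(Qq^2)\rfloor$ blocks of size $Qq^2$. They cover at least half of the coordinates of that scale.

Call these blocks \emph{full} if $q=\lfloor\Gamma/k\rfloor$. A full block has $kq\ge\Gamma/2$, so $\|y_b\|^2\ge\tau^2/512$ by \eqref{eq:y}. A scale whose blocks are not full has at most three blocks, because $d_\Gamma<Q(q+1)^2\le4Qq^2$.

If there are at least $\tau^{-2}$ full blocks, keep exactly $\lceil\tau^{-2}\rceil$ of them and nothing else. Then $\sum_bkq_b\le\lambda/\tau^2$, so we have a design, and $\|y\|^2\ge1/512$. Otherwise keep all blocks. Then $\sum_bkq_b\le\lambda/(2\tau^2)+3\lambda$, so we again have a design. Summing \eqref{eq:y} over the blocks of the remaining scales gives
\[
\|y\|^2\ge\sum_\Gamma\frac{\tau^2k^2}{128\,\Gamma^2}\cdot\frac{d_\Gamma}{2Q}\ge\frac{\tau^2k^2}{1024\,Q}\Big(S-\frac{6Q}{\gamma_2^2}\Big).
\]
We have $k^2/Q=\Omega(L_0/\epsilon^2)$. Since $\beta<1/2$, Lemmas \ref{lem:hard} and \ref{lem:trace} prove (a).

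(b) Use the design with the single block $\{2\}$ and $q=1$, and take the vector in this block to be $e_2$ or $-e_2$. The two resulting matrices differ in $k$ rows. Their top singular vectors are proportional to $e_1\pm\eta e_2$, where $k\tau/(16\gamma_2)\le\eta\le1/7$. The sine of the angle between them is $2\eta/(1+\eta^2)\ge\eta$.

If $B<\eta^2/4$, no output is accurate for both matrices. Then \eqref{eq:group} gives $1-\delta\le\delta^{3/4}+k\delta^{3/4}\le2\delta^{1/4}$, which is false. Hence $B=\Omega(\tau^2L_0^2/(\epsilon\gamma_2)^2)$. This proves (b) when $S\le2CL_0/\gamma_2^2$, and (a) proves it otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
In both cases $n\ge\lambda/\tau^2\ge1/\epsilon$, so $L\le4L_0$ when $\beta=\delta$. The upper bounds follow from Theorem \ref{thm:main} with \eqref{eq:sum}, and from Theorem \ref{thm:small}(a).

For the lower bounds, first let $\gamma\ge L_0/\epsilon$. Put $h_0=\min\{d-1,\lfloor n/(12\lambda)\rfloor\}$. Since $n/\lambda\ge12$, we have $h_0\ge1$ and $h_0\ge p/24$. Set $\gamma_j=\gamma$ for $2\le j\le h_0+1$, and $\gamma_j=\lambda/2$ for the other $j$. Then $6\lambda(\tau^{-2}+h)\le n$ and $S=\Omega(p/\gamma^2+d/\lambda^2)$. Theorem \ref{thm:lower}(b) gives the lower bound in (i), for all $\gamma\ge L_0/\epsilon$.

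For (ii), let $r^2=\min\{1,\epsilon\gamma/L_0\}$, so that $\tau\le r\le1$. If $A$ is in the class with parameters $(\lambda/r^2,\tau/r,\gamma/r^2)$, then $rA$ is in the class with parameters $(\lambda,\tau,\gamma)$ and has the same singular vectors. The ratio $n\tau^2/\lambda$ is unchanged, and $L_0/\epsilon\le\gamma/r^2\le4C_0L_0/\epsilon$. Applying the previous paragraph to the algorithm $A\mapsto\mathcal M(rA)$ gives
\[
B^*=\Omega\Big(\min\Big\{1,\frac{\tau^2}{r^2L_0}\Big(\min\Big\{d,\frac{nr^2}\lambda\Big\}+L_0\Big)\Big\}\Big)
=\Omega\Big(\min\Big\{1,\frac{\tau^2(d+L_0)}{\epsilon\gamma},\frac{n\tau^2}{\lambda L_0}\Big\}\Big).
\]
This proves (ii) and the final sentence of the corollary.
\end{proof}

\section{Analysis of Algorithm \ref{alg:res} for I.I.D. Data}\label{app:gauss}

We use the following bound of Koltchinskii and Lounici \cite{KL}. For Gaussian rows, $r=\tr\overline M/\|\overline M\|$ and $t\ge1$, with probability at least $1-e^{-t}$,
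\[
\|A^\top A/n-\overline M\|=O\Big(\|\overline M\|\Big(\sqrt{\tfrac{r+t}n}+\tfrac{r+t}n\Big)\Big).
\]

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Here $r=1/\overline\lambda_1$. Take $t=L$. The assumption on $n$ implies $n\ge CL/\overline\lambda_1$, and it gives
\[
\|A^\top A/n-\overline M\|=O\Big(\sqrt{L\overline\lambda_1/n}\Big)\le\overline\Delta/4.
\]
By Weyl's inequality, $\Delta_j\ge n\overline\Delta_j/2$ and $\sigma_1^2\le2n\overline\lambda_1$. By Lemma \ref{lem:resid}, $\sin^2(\overline v_1,v_1)=O(L\overline\lambda_1/(n\overline\Delta^2))$.

By Lemma \ref{lem:conc}, all rows have squared length at most $5L$, except with probability $ne^{-L}$. The law of $A$ is invariant under orthogonal transformations on the left. So, given $\sigma_1>\sigma_2$, the vector $u_1$ with a random sign is uniform on the sphere. Lemma \ref{lem:conc} then gives $\Upsilon^2\le2L/n$, except with probability $2ne^{-L}$.

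On these events, $A/\sqrt{5L}$ has rows of length at most $1$, its parameter $\tau^2$ is at most $\overline\lambda_1$, and its $j$-th gap is at least $n\overline\Delta_j/(10L)$. For large $C$, these gaps are at least $C_0L/\epsilon$. The proof of Theorem \ref{thm:main} shows that, except with probability $3e^{-L}$,
\[
\sin^2(v_1,x)=O\Big(\frac{L^3\overline\lambda_1}{\epsilon^2n^2}\Big(\sum_{j\ge2}\frac1{\overline\Delta_j^2}+\frac L{\overline\Delta^2}\Big)\Big).
\]
The triangle inequality finishes the proof. The total failure probability is at most $(3n+4)e^{-L}\le\beta$.
\end{proof}

\end{document}
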